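# A short proof of weak averaging for non-autonomous slow–fast diffusions, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first main theorem of Wang, Xia, Xie and Yang [1, Theorem 2.1] states a weak rate of averaging for fully coupled non-autonomous diffusions with Hölder coefficients. Its proof rests on the regularity, in a parameter, of an infinite-horizon Kolmogorov equation. We replace that theory by two finite differences of an ordinary Cauchy problem. The theorem cannot be proved exactly as printed: we give counterexamples for every Hölder exponent. We prove the sharp corrected bound, and the printed bound for time-periodic coefficients.

## 1. Setting and results

For $0<\varepsilon<1$, let $(X^\varepsilon,Y^\varepsilon)$ be a weak solution in $\mathbb R^{d_1}\times\mathbb R^d$, started at $(x_0,y_0)$, of
$$
\begin{aligned}
dX_t&=\varepsilon^{-1}b(t/\varepsilon,X_t,Y_t)\,dt+\varepsilon^{-1/2}\sigma(t/\varepsilon,X_t,Y_t)\,dW^1_t,\\
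dY_t&=F(t/\varepsilon,X_t,Y_t)\,dt+G(t/\varepsilon,X_t,Y_t)\,dW^2_t,
\end{aligned}
$$
where $W^1,W^2$ are independent Brownian motions. Put
$$
\ell=(b,\tfrac12\sigma\sigma^*),\quad f=(F,\tfrac12GG^*),\quad D_x=(\nabla_x,\nabla_x^2),\quad D=(\nabla_y,\nabla_y^2).
$$
The generator is $\varepsilon^{-1}\ell\cdot D_x+f\cdot D$, with coefficients evaluated at time $t/\varepsilon$.

Let $P^y_{s,t}$ be the transition operators of the frozen diffusion with generator $\ell(t,\cdot,y)\cdot D_x$. Let $\mu_t^y$ be probability measures with $\mu_s^yP^y_{s,t}=\mu_t^y$, and set $f^\mu(t,y)=\int f(t,x,y)\,\mu_t^y(dx)$.

We write $A\lesssim B$ for $|A|\le C\langle x\rangle^mB$, where $\langle x\rangle=(1+|x|^2)^{1/2}$ and $C,m$ do not depend on the variables or on $\varepsilon$. We write $|g|_\theta$ for the norm of $g$ in $C^{\theta/2,\theta}([t,t+1]\times B_1(x))$, regarded as a function of $(t,x)$.

The hypotheses are those used in [1].

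- **(R)** For some $\alpha,\beta>0$, each $k\in\{b,\sigma,F,G\}$ satisfies $|k(\cdot,\cdot,y)|_\alpha\lesssim1$ and $\|k(t,x,\cdot)\|_{C_b^\beta}\lesssim1$.
- **(H1)** $|\xi|^2\lesssim|\sigma\xi|^2$, and $|\sigma|_{HS}^2+x\cdot b\le c_1-c_0|x|^2$ with $c_0,c_1>0$.
- **(H2)** $GG^*$ is bounded and uniformly elliptic. There are $\bar f(y)$ and $\kappa$, with $\kappa(S)\to0$ as $S\to\infty$, such that $\big|\int_0^S(f^\mu(t,y)-\bar f(y))\,dt\big|\le S\kappa(S)$ for all $S,y$.
- **(M)** For every $n$, we have $P^y_{s,t}|\cdot|^n(x)\lesssim1$, $\sup_{t,y}\mu_t^y(|\cdot|^n)<\infty$ and $\sup_{\varepsilon,\,t\le T}E|X_t^\varepsilon|^n<\infty$.

In [1, (3.2), (4.11)] the bounds (M) are quoted as consequences of (H1). They do follow, by Itô's formula, if $\sigma=o(|x|)$ uniformly and the $\mu_0^y$ have uniformly bounded moments. We list them because (H1) alone does not even make $f^\mu$ finite: $b=-2x$, $\sigma^2=1+x^2$ has invariant density proportional to $(1+x^2)^{-3}$.

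Let $\bar Y$ be the diffusion with generator $\bar f\cdot D$, started at $y_0$. Fix $T>0$ and $\varphi\in C_b^{2+\beta}$, and put
$$
\mathcal E(\varepsilon)=\sup_{t\le T}|E\varphi(Y_t^\varepsilon)-E\varphi(\bar Y_t)|,\qquad
\gamma=\tfrac\beta2\wedge1,\qquad
\delta=\varepsilon+\sup_{0<t\le T}t\,\kappa(t/\varepsilon).
$$

### Previous results

Without oscillation in time, Röckner, Sun and Xie [2] obtained the weak rate $\varepsilon^\gamma$; see also Röckner–Xie [3] and the uniform-in-time results of Xie–Zhang [4]. Sun, Wang and Xie [5] treat smooth, strictly dissipative non-autonomous fast equations. Su and Wang [6] obtain strong rates with stable noise. All these works use the regularity of a Poisson equation in the parameter $y$. Cheng, Hao and Zhang [7] give strong rates for pure time oscillation with stable noise.

In the present generality, [1, Theorem 2.1] asserts
$$
\mathcal E(\varepsilon)\le C(\varepsilon^\gamma+\delta).\tag{1}
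$$
The summand $\varepsilon$ in $\delta$ is ours. It does not alter (1), and unless $\kappa\equiv0$ it changes $\delta$ only by a bounded factor as $\varepsilon\to0$.

### What is new

Define
$$
\omega(\delta)=\delta^{2\beta/(2+\beta)}\quad(\beta<2),\qquad \omega(\delta)=\delta\log(e+1/\delta)\quad(\beta\ge2).
$$

**Theorem 1.** Under the hypotheses above,
$$
\mathcal E(\varepsilon)\le C\big(\varepsilon^\gamma+\omega(\delta)\big).
$$
If the coefficients have a common period in $t$, then $\mathcal E(\varepsilon)\le C\varepsilon^\gamma$.

**Theorem 2.** In each of the following cases there is a system satisfying all the hypotheses with $\limsup_{\varepsilon\to0}\mathcal E(\varepsilon)/\omega(\delta)>0$:

(a) $0<\beta<2$ and $\kappa(S)=CS^{-\vartheta}$, for any given $\vartheta\in(0,1)$;

(b) $\beta\ge2$ and $\kappa(S)=3/S$.

Thus, for $\beta<2$, (1) holds for all systems with $\kappa(S)=CS^{-\vartheta}$, $\vartheta\le1$, exactly when $\vartheta\ge(2+\beta)/4$. For $\beta\ge2$ it misses a logarithm. For no $\beta$ can $\omega$ be replaced by a function that is $o(\omega)$.

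The gap in [1] is at (4.15). That step needs the primitive of $f^\mu-\bar f$ to be bounded in $C_b^\beta$, whereas (H2) controls only its supremum.

The simplification is Proposition 6. We normalise the corrector at $x=0$ instead of centring it under $\mu_t^y$. There is then no centring condition to preserve when $y$ varies. We need no regularity of $\mu_t^y$ or $f^\mu$ in $y$, no derivative estimates for $P^y_{s,t}$, and no infinite-horizon equation. One computation covers every $\beta$.

We use the corrector method of [13] and mollify at scale $\sqrt\varepsilon$ as in [1–3]. The normalisation is that of relative value functions in ergodic control. The use of translations in Section 4 is a finite-difference form of Angenent's parameter trick [14]. Integrating the time oscillation is classical; see [7].

In proving Theorem 1 we may assume $\alpha<1$, $\beta=2\gamma\le2$ and, after adding a dummy coordinate, $d\ge2$.

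## 2. Finite differences

For a function $k$ of $y$, write $k^+=k(\cdot+z)$ and $\Delta k=\Delta_zk=k^+-k$. Then
$$
\begin{aligned}
\Delta(AB)&=A\,\Delta B+\Delta A\,B^+,\\
\Delta^2(AB)&=A\,\Delta^2B+2\Delta A\,\Delta B^++\Delta^2A\,B^{++}.
\end{aligned}\tag{2}
$$
For $k$ with values in a Banach space, let $\|k\|_\Lambda$ be the least $M$ such that
$$
\|\Delta_z^jk(y)\|\le M|z|^{j\gamma}\qquad(j=0,1,2;\ y,z\in\mathbb R^d).
$$
Clearly $C_b^\beta\subset\Lambda$. Fix a smooth, even, compactly supported probability density $\rho$. For $0<h\le1$ put $k_h(y)=\int k(y+hz)\rho(z)\,dz$.

**Lemma 3.** (a) The class $\Lambda$ is closed, with control of norms, under bounded bilinear products and under inversion of operator families whose inverses are uniformly bounded.

(b) $\|k_h-k\|\le Ch^{2\gamma}\|k\|_\Lambda$, and $\|\nabla^jk_h\|\le Ch^{j(\gamma-1)}\|k\|_\Lambda$ for $j=0,1,2$.

*Proof.* (a) Products follow from (2). For $B=A^{-1}$ the left sides of (2) vanish; solve for $\Delta B$ and then for $\Delta^2B$.

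(b) The kernels $\rho$ and $\nabla^2\rho$ are even, and $\nabla\rho$ and $\nabla^2\rho$ have integral zero. Hence $k_h-k$ and $h^2\nabla^2k_h$ are integrals of $k(y+hz)+k(y-hz)-2k(y)$ against fixed kernels. Likewise $h\nabla k_h$ is an integral of $\Delta_{hz}k$. ∎

## 3. The corrector

The first lemma is the standard mixing estimate, quoted as (3.2) in [1]. In Lemmas 4 and 5 we suppress $y$; all bounds are uniform in it.

**Lemma 4.** There is $\lambda>0$ such that $g\lesssim1$ implies $P_{s,t}g(x)-\mu_t(g)\lesssim e^{-\lambda(t-s)}$.

*Proof.* By (H1), $P_{s,s+1}|\cdot|^2(x)\le e^{-2c_0}|x|^2+c_1/c_0$. The parabolic Harnack inequality [9] gives, for each $n$,
$$
P_{s,s+1}(x,\cdot)\ge C_n^{-1}P_{s+1/2,s+1}(0,\cdot)\qquad(|x|\le n).
$$
By Harris' theorem in the form [8, Theorem 1.3], a kernel with these two properties strictly contracts the distance $\int(1+a|x|^2)\,d|\nu-\nu'|$ between probability measures. The weight $a>0$ and the contraction factor depend only on the constants above. Iteration gives $\|P_{s,t}(x,\cdot)-\mu_t\|_{TV}\lesssim e^{-2\lambda(t-s)}$. Conclude by Cauchy–Schwarz and (M). ∎

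**Lemma 5.** Let $g(t,x)$ vanish for large $t$, and let $|g|_\theta$ have polynomial growth, where $0<\theta\le\alpha$. Then
$$
(\partial_t+\ell\cdot D_x)\Psi=-g
$$
has exactly one classical solution that vanishes for large $t$ and has $\Psi,D_x\Psi$ of polynomial growth. For a number $A$, the following hold with constants independent of the support of $g$.

(a) If $g\lesssim A$, then $\Psi(t,x)-\int_t^\infty\mu_r(g(r,\cdot))\,dr\lesssim A$. Hence $\Psi(t,x)-\Psi(t',0)\lesssim A(1+|t-t'|)$.

(b) If $|g|_\theta\lesssim A$, then $|D_x\Psi|_\theta\lesssim A$.

*Proof.* By Itô's formula, any such solution equals $\int_t^\infty P_{t,r}g(r,\cdot)(x)\,dr$. Conversely, by (M) and dominated convergence, this integral is the locally bounded limit of the solutions on balls $B_n$ with zero boundary and terminal data. The interior Schauder estimate [10, Ch. IV] makes it a classical solution. Lemma 4 gives (a).

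For (b), apply the interior Schauder estimate on $[t,t+2]\times B_2(x)$ to $\Psi-\Psi(t,0)$, whose supremum there is controlled by (a). The Schauder constant is polynomial in $\langle x\rangle$. Indeed, normalise $\sigma\sigma^*$ at a point by a linear change of variables, and rescale a cylinder of radius $C^{-1}\langle x\rangle^{-m}$ to unit size. For large $C,m$, the rescaled coefficients satisfy uniform bounds. This also proves the polynomial growth of $D_x\Psi$. ∎

**Proposition 6.** For every $R>0$ there are $\psi(t,x,y)$ and $c(t,y)$, defined for $0\le t\le R$, with $c$ Lipschitz in $t$ and
$$
(\partial_t+\ell\cdot D_x)\psi=c-f.\tag{3}
$$
Uniformly in $R$, they have the following properties.

(i) $\|\psi(t,x,\cdot)\|_\Lambda\lesssim1$, $\|c(t,\cdot)\|_\Lambda\le C$, and $\Delta_z^jD_x\psi\lesssim|z|^{j\gamma}$ for $j=0,1$.

(ii) The matrix part of $c$ is uniformly elliptic, and $\big|\int_0^S(c-f^\mu)\,dt\big|\le C$ for $S\le R$.

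(iii) For periodic coefficients, $|c(t,y)-\bar f(y)|\le Ce^{-\lambda(R-t)}$.

*Proof.* Let $N\ge1$ be a constant, chosen below. Let $\chi(t)$ equal $1$ for $t\le R+N$, equal $0$ for $t\ge R+N+1$, and be linear in between. For each $y$, let $\Psi$ be the solution from Lemma 5 with $g=\chi f$, taken componentwise. Set
$$
\psi=\Psi(t,x,y)-\frac1N\int_t^{t+N}\Psi(r,0,y)\,dr,\qquad
c=\frac{\Psi(t,0,y)-\Psi(t+N,0,y)}N.
$$
Then (3) holds. Lemma 5(b) gives $|D_x\Psi|_\alpha\lesssim1$, so $\partial_tc$ is bounded.

(i) By (2),
$$
\begin{aligned}
-(\partial_t+\ell\cdot D_x)\Delta\Psi&=\chi\Delta f+\Delta\ell\cdot D_x\Psi^+,\\
-(\partial_t+\ell\cdot D_x)\Delta^2\Psi&=\chi\Delta^2f+2\Delta\ell\cdot D_x\Delta\Psi^++\Delta^2\ell\cdot D_x\Psi^{++}.
\end{aligned}
$$
Apply the interpolation inequality $\|\Delta_zk\|_\infty\le C|z|^\gamma\|k\|_\infty^{1/2}\|k\|_{C_b^\beta}^{1/2}$ to the increments of $f$ and $\ell$ in $(t,x)$. With (R), it gives
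$$
|\Delta f|_{\alpha/2}+|\Delta\ell|_{\alpha/2}\lesssim|z|^\gamma.
$$
Lemma 5(b), applied to the first equation, now gives $D_x\Delta\Psi\lesssim|z|^\gamma$. So the right side of the second equation is $\lesssim|z|^{2\gamma}$. Lemma 5(a), applied to $\Psi$, $\Delta\Psi$ and $\Delta^2\Psi$, yields
$$
\|\Psi(t,x,\cdot)-\Psi(t',0,\cdot)\|_\Lambda\lesssim1+|t-t'|.
$$
This proves (i).

(ii) By Lemma 5(a), $\Psi(t,0,y)=\int_t^\infty\chi f^\mu\,dr+O(1)$, uniformly in $N$ and $R$. Hence $c=N^{-1}\int_t^{t+N}f^\mu\,dr+O(1/N)$. Fix $N$ so large that the matrix part is uniformly elliptic. Then
$$
\int_0^Sc\,dt=\frac1N\int_0^N\big[\Psi(r,0,y)-\Psi(S+r,0,y)\big]\,dr=\int_0^Sf^\mu\,dt+O(1).
$$

(iii) Take $N$ to be a multiple of the period, and write $f_r=f(r,\cdot,y)$. Since $P_{0,r}f_r=P_{N,r+N}f_{r+N}$, Lemma 4 gives $f^\mu(r+N,y)-f^\mu(r,y)=O(e^{-\lambda r})$. So $f^\mu$ is within $O(e^{-\lambda r})$ of an $N$-periodic function, whose mean is $\bar f$ by (H2). Periodicity also gives
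$$
Nc(t,y)=\int_t^\infty[\chi(r)-\chi(r+N)]\,P_{t,r}f_r(0)\,dr.
$$
The bracket is supported in $[R,R+N+1]$, and its translates by $N\mathbb Z$ sum to $1$. By Lemma 4, the integral is $N\bar f+O(e^{-\lambda(R-t)})$. ∎

By (ii) and (H2), $\bar f=\lim_{R\to\infty}R^{-1}\int_0^Rc\,dt$. Thus $\bar f\in\Lambda$ and its matrix part is uniformly elliptic. In particular, $\bar Y$ is well defined in law.

## 4. Proof of Theorem 1

Fix $t_0\in(0,T]$. Take $R=(T+1)/\varepsilon$ and put $c^\varepsilon(t,y)=c((t\vee0)/\varepsilon,y)$. We work on $I=[t_0-T,t_0]$, so that no constant depends on $t_0$.

Choose $\nu\in(1-\gamma,1)$, with $1+\nu\ge\beta$ if $\beta<2$. Choose $p>(d+2)/(1-\nu)$. Define translation-invariant spaces by the norms
$$
\|w\|_{\mathbb L}=\sup_{a\in\mathbb R^d}\|\langle y-a\rangle^{-1}w\|_{L^p(I\times\mathbb R^d)},\qquad
\|w\|_{\mathbb W}=\|w\|_{\mathbb L}+\|Dw\|_{\mathbb L}+\|\partial_tw\|_{\mathbb L}.
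$$
Then $L^\infty\subset\mathbb L$. Let $\mathbb W_0=\{w\in\mathbb W:w(t_0,\cdot)=0\}$. We use four classical facts about uniformly elliptic diffusions.

- **(F1)** If $k(t,y)$ is bounded and its matrix part is uniformly elliptic and uniformly Hölder in $y$, then $\partial_t+k\cdot D:\mathbb W_0\to\mathbb L$ is invertible. The bound on the inverse uses no regularity in $t$. This is the $W_p^{1,2}$ theorem [11]; conjugating by the weight only adds bounded lower-order terms.
- **(F2)** $\sup_t\|w(t,\cdot)\|_{C_b^{1+\nu}}\le C\|w\|_{\mathbb W}$. This is the Sobolev embedding [10, Lemma II.3.3].
- **(F3)** $E\int_0^{t_0}\langle X_t^\varepsilon\rangle^m|w(t,Y_t^\varepsilon)|\,dt\le C_m\|w\|_{\mathbb L}$, and likewise for $\bar Y$ with $m=0$. Indeed, Krylov's estimate [12, Lemma 4.1] gives $E\int_0^{t_0}|w(t,Y_t)|\,dt\le C\|w\|_{L^{d+1}}$ for Itô processes with bounded, uniformly elliptic diffusion and drift bounded in $L^1(dt\,dP)$. Apply it to $|\langle y\rangle^{-1}w|^{p/(d+1)}$, and use Hölder's inequality and (M).
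- **(F4)** The density $q(t,y)$ of $\bar Y_t$ satisfies $\int|\partial_tq|\,dy\le C/t$ for $t\le T$. This follows from the Gaussian bounds for Hölder coefficients [10, §IV.13].

### Step 1. The slow equation

Let $u$ solve
$$
\partial_tu+c^\varepsilon\cdot Du=0,\qquad u(t_0,\cdot)=\varphi,
$$
and put $v=Du$. For fixed $\varepsilon$ the coefficients are Hölder in $(t,y)$, so $u$ is a classical solution with bounded Hölder derivatives [10, Theorem IV.5.1]. We need bounds uniform in $\varepsilon$.

Write $\tau_aw=w(\cdot,\cdot+a)$ and $A_a=\partial_t+(\tau_ac^\varepsilon)\cdot D:\mathbb W_0\to\mathbb L$. Then
$$
\tau_au=\tau_a\varphi-A_a^{-1}\tau_a(c^\varepsilon\cdot D\varphi).
$$
The family $a\mapsto A_a$ is in $\Lambda$ by Proposition 6(i). By (F1) and Lemma 3(a), so is $a\mapsto\tau_au\in\mathbb W$, uniformly in $\varepsilon$. Since $\partial_tv_h=D(\partial_tu)_h$, Lemma 3(b) gives, for $j=0,1,2$,
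$$
\|v-v_h\|_{\mathbb L}\le Ch^{2\gamma},\qquad
\|\nabla^jv_h\|_{\mathbb L}\le Ch^{j(\gamma-1)},\qquad
\|\partial_tv_h\|_{\mathbb L}\le Ch^{2\gamma-2}.\tag{4}
$$
Applying (F2) to $\Delta_zu$ gives $|\Delta_z^2\nabla u|\le C|z|^{\nu+\gamma}$, where $1<\nu+\gamma<2$. By the second-difference characterisation of Hölder spaces, $\nabla u(t,\cdot)$ is bounded in $C_b^{\nu+\gamma}$. In particular $\|v\|_\infty\le C$.

### Step 2. Averaging in $x$

Take $h=\sqrt\varepsilon$ and set
$$
U(t,x,y)=u(t,y)+\varepsilon\,\psi_h(t/\varepsilon,x,y)\cdot v_h(t,y).
$$
Mollifying (3) in $y$ gives $(\partial_t+\ell\cdot D_x)\psi_h=c-f+\mathcal R$, where
$$
\mathcal R=(c-f)_h-(c-f)+(\ell-\ell_h)\cdot D_x\psi-\int\Delta_{hz}\ell\cdot\Delta_{hz}D_x\psi\;\rho(z)\,dz.
$$
By Proposition 6(i) and Lemma 3(b), $\mathcal R\lesssim h^{2\gamma}$ and $\nabla_y^j\psi_h\lesssim h^{j(\gamma-1)}$. Therefore
$$
\begin{aligned}
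&(\partial_t+\varepsilon^{-1}\ell\cdot D_x+f\cdot D)U\\
&\quad=(f-c)\cdot(v-v_h)+\mathcal R\cdot v_h+\varepsilon\psi_h\cdot\partial_tv_h+\varepsilon f\cdot D(\psi_h\cdot v_h)\\
&\quad\lesssim|v-v_h|+h^{2\gamma}+h^2|\partial_tv_h|+h^2\sum_{j=0}^2h^{(2-j)(\gamma-1)}|\nabla^jv_h|.
\end{aligned}
$$
By (4), the last line has $\mathbb L$-norm at most $Ch^{2\gamma}=C\varepsilon^\gamma$. Also $U-u\lesssim\varepsilon$.

Apply Itô's formula to $U(t,X_t^\varepsilon,Y_t^\varepsilon)$. The stochastic integrals are martingales by (M), and (F3) gives
$$
|E\varphi(Y_{t_0}^\varepsilon)-u(0,y_0)|\le C\varepsilon^\gamma.\tag{5}
$$

### Step 3. Averaging in $t$

Put $g=c^\varepsilon-\bar f$ and $J(w)=E\int_0^{t_0}(g\cdot w)(t,\bar Y_t)\,dt$. Itô's formula gives
$$
u(0,y_0)-E\varphi(\bar Y_{t_0})=J(v).\tag{6}
$$
For periodic coefficients, $|g|\le Ce^{-\lambda/\varepsilon}$ by Proposition 6(iii), and the proof is complete.

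In general, let $H(t,y)=\int_0^tg(s,y)\,ds$, and let $\eta$ be the supremum of $|H|$ over $[0,t_0]\times\mathbb R^d$. By Proposition 6(ii) and (H2), $\eta\le C\delta$. It remains to prove $|J(v)|\le C\omega(\eta)$, and we may assume $0<\eta\le1$.

For a new $h\in(0,1]$, put $w=v-v_h$ and $\tilde v=2v_h-(v_h)_h$. Then $v=\tilde v+(w-w_h)$.

Integrate by parts in time in $J(\tilde v)=\iint q\,\partial_tH\cdot\tilde v\,dy\,dt$. Since $|H|\le C\min(t,\eta)$ and $\tilde v$ is bounded, (F3), (F4) and (4) give
$$
|J(\tilde v)|\le C\eta+C\int_0^T\min(t,\eta)\frac{dt}t+C\eta\|\partial_t\tilde v\|_{\mathbb L}
\le C\eta\log(e+1/\eta)+C\eta h^{\beta-2}.\tag{7}
$$
If $\beta=2$, let $h\to0$ to finish.

If $\beta<2$, put $\bar A_a=\partial_t+(\tau_a\bar f)\cdot D$ and $\Gamma(a)=J(\tau_aw)$. Itô's formula gives $\Gamma(a)=-[\bar A_0^{-1}(g\cdot\tau_aw)](0,y_0)$. After translation,
$$
\Gamma(a)=-\big[\bar A_{-a}^{-1}\big((\tau_{-a}g)\cdot w\big)\big](0,y_0+a).
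$$
Three operators act on $w$ here: multiplication by $\tau_{-a}g$, the inverse $\bar A_{-a}^{-1}$, and evaluation at $(0,y_0+a)$. Each is in $\Lambda$ as a function of $a$, the last by (F2) and $1+\nu\ge\beta$. So $\|\Gamma\|_\Lambda\le C\|w\|_{\mathbb L}\le Ch^\beta$, and Lemma 3(b) yields
$$
|J(w-w_h)|=|\Gamma(0)-\Gamma_h(0)|\le Ch^{2\beta}.
$$
Add (7) and take $h=\eta^{1/(2+\beta)}$. This gives $|J(v)|\le C\eta^{2\beta/(2+\beta)}$. With (5) and (6), Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Take $T=1$, $d_1=1$, $d=2$, $y_0=0$, $b=-x$, $\sigma=1$ and $\mu_t^y=N(0,\frac12)$. Let
$$
F=(0,k(s,y_1)),\qquad G=\operatorname{diag}\big(\sqrt{\Sigma(s,y_1)},\,1\big),\qquad\varphi(y)=\sin y_2,
$$
where $s$ is the fast time. The time averages of $k$ and $\Sigma-1$ will vanish. So $\bar Y$ is a Brownian motion and $E\varphi(\bar Y_1)=0$.

Let $Z$ be the first coordinate of $Y^\varepsilon$, and put $K=\int_0^1k(t/\varepsilon,Z_t)\,dt$. The second coordinate at time $1$ is $K$ plus an independent standard Gaussian. Hence
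$$
E\varphi(Y_1^\varepsilon)=e^{-1/2}E\sin K=e^{-1/2}EK+O(\|K\|_\infty^3).\tag{8}
$$

**(a)** We use a travelling wave, in the spirit of stochastic Stokes drift [15]. Fix a nonzero $\zeta\in C_c^\infty(\frac12,1)$ with $0\le\zeta\le\frac12$. Put
$$
S_0=1,\qquad S_n=(2S_{n-1})^{1/(1-\vartheta)},\qquad h_n=S_n^{-\vartheta/(2+\beta)}.
$$
On the block $s\in[S_n/2,S_n]$, $n\ge1$, write $t=s/S_n$, $\varrho=h_n^\beta\zeta(t)$ and $\xi=y_1/h_n+t/h_n^2$. Set
$$
\Sigma=1+\varrho\cos\xi,\qquad k=-\varrho(2\sin\xi+\cos\xi).
$$
Outside the blocks set $\Sigma=1$ and $k=0$. These functions are uniformly $C_b^\beta$ in $y_1$ and $C_b^{\beta/2}$ in $s$, so (R) holds.

Integration by parts shows that the integrals of $k$ and $\Sigma-1$ over any subinterval of the $n$th block are $O(S_nh_n^{2+\beta})=O(S_n^{1-\vartheta})$. All earlier blocks together contribute $O(S_{n-1})=O(S_n^{1-\vartheta})$. So (H2) holds with $\kappa(S)=CS^{-\vartheta}$.

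Take $\varepsilon=1/S_n$ and $h=h_n$, so that $\delta\asymp h^{2+\beta}$. The earlier blocks contribute $O(h^{2+\beta})$ to $K$, and $|K|\le Ch^\beta$. With $\xi_t=Z_t/h+t/h^2$, Itô's formula for $2h^2\varrho\cos\xi_t$ gives
$$
E\int_0^1\varrho\,(2\sin\xi_t+\Sigma\cos\xi_t)\,dt=O(h^{2+\beta}).
$$
Hence $EK=E\int_0^1\varrho^2\cos^2\xi_t\,dt+O(h^{2+\beta})$. Itô's formula for $h^2\varrho^2e^{2i\xi_t}$, with $\Sigma=1+O(h^\beta)$ on the support of $\varrho$, gives
$$
(2i-2)\,E\int_0^1\varrho^2e^{2i\xi_t}\,dt=O(h^{3\beta}).
$$
Since $\beta<2$, it follows that
$$
EK=\tfrac12h^{2\beta}\int_0^1\zeta^2\,dt+o(h^{2\beta}).
$$
As $h^{2\beta}\asymp\omega(\delta)$, (8) proves (a).

**(b)** Take $\Sigma=1$, $\theta=1/\beta$ and, with $r=1+s$,
$$
k(s,y_1)=\frac{\cos\phi}r,\qquad\phi=\log\frac r{y_1^2+r^{-\theta}}.
$$
Then $\partial_sk$ is bounded and $|\partial_{y_1}^jk|\le C_jr^{j\theta/2-1}$, so (R) holds. The derivative
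$$
\frac{d\phi}{d\log r}=1+\frac\theta{1+y_1^2r^\theta}
$$
is monotone and at least $1$. Integration by parts gives $|\int_0^Sk\,ds|\le3$. So we may take $\kappa(S)=3/S$, and $\delta=4\varepsilon$.

Let $L=\log(1/\varepsilon)$ and let $\mathcal N$ be a standard Gaussian. Here $Z$ is a Brownian motion and $\|K\|_\infty=O(\varepsilon L)$. Substituting $r=e^{aL}$ gives
$$
\frac{EK}{\varepsilon L}=\int_0^1E\cos\log\frac r{\varepsilon(r-1)\mathcal N^2+r^{-\theta}}\,da+o(1).
$$
For $a<1/(1+\theta)$ the logarithm is $(1+\theta)aL+o(1)$, so this range contributes $o(1)$. For $a>1/(1+\theta)$ it is $L-\log\mathcal N^2+o(1)$. By bounded convergence,
$$
\frac{EK}{\varepsilon L}=\frac\theta{1+\theta}\operatorname{Re}\big(e^{iL}E|\mathcal N|^{-2i}\big)+o(1).
$$
Finally, $E|\mathcal N|^{-2i}=2^{-i}\Gamma(\frac12-i)/\sqrt\pi$, which is nonzero because Euler's gamma function has no zeros. With (8), this proves (b). ∎

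**Remark.** The strong and fluctuation theorems of [1], which we do not reprove, also fail as printed. In example (a), keep $k$ but take $\Sigma\equiv1$, $\beta=3/2$ and $\vartheta=3/5$. Then $Y_1^\varepsilon-\bar Y_1=(0,K)$, and the same Itô formula gives
$$
K=2h\int_0^1\varrho\sin\xi_t\,dZ_t+O(h^{2+\beta}).
$$
So $\|K\|_2\asymp\|K\|_4\asymp h^{1+\beta}=\varepsilon^{3/7}$ along $\varepsilon=1/S_n$. This contradicts the rate $\varepsilon^{1/2}$ of [1, Theorem 2.3]. By the Paley–Zygmund inequality, $K/\sqrt\varepsilon$ is not tight, which contradicts [1, Theorem 2.7(ii)].
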